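\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Two Distinct Eigenvalues up to $2n-9$ Missing Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q(G)$ be the least number of distinct eigenvalues among real
symmetric matrices with graph $G$. Nguyen recently proved that $q(G)=2$
if $G$ has order $n$ and at most $n-3$ missing edges. We show that, for
large $n$, a graph with at most $2n-9$ missing edges has $q(G)=2$ exactly
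when no two nonadjacent vertices have a unique common neighbor. This
fails with $2n-8$ missing edges. For every $n$, we also obtain $q(G)=2$,
with the strong spectral property, when the minimum degree is at least
$9n/10$, or when at most $d^2$ edges are missing and any two vertices have
$11d$ common neighbors. Finally, we lower Nguyen's rank bound from $k+4$
to $3+\sqrt{8k+9}$, which is optimal within a factor of two. The proofs
attach vertices alternately to a projector and to its complement, and
reduce the extremal case to a nowhere-zero flow problem.
\end{abstract}

\noindent\textbf{Keywords.}
inverse eigenvalue problem, graph complements, orthogonal projectors,
strong spectral property, minimum degree, nowhere-zero flows

\par\noindent\textbf{Mathematics Subject Classification (2020).}
05C50, 15A18, 15A29, 05C35

\section{Introduction}\label{sec:intro}
A basic problem in the inverse eigenvalue theory of graphs is to recognize
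the off-diagonal patterns of symmetric matrices with only two eigenvalues.
After an affine change, such a matrix $A$ satisfies $A^2=I$. If two
nonadjacent vertices $x,y$ had exactly one common neighbor, then
$(A^2)_{xy}$ would be a single nonzero product. Such a pair therefore
rules out a two-eigenvalue realization~\cite{AAC13}.

In a graph of order $n$, a pair of this kind requires at least $n-2$
missing edges. Fallat and Mojallal~\cite{FM23} conjectured that two
eigenvalues can always be achieved with fewer missing edges. Barrett et
al.~\cite{BF26} proved this for bipartite complements, and
Nguyen~\cite{Ng26} proved it in general. The threshold $n-3$ thus records
where the elementary obstruction first appears. It does not say where any
other obstruction first appears, and that is the question studied here.

\paragraph{Our contributions}
First, we show that for large $n$ the second obstruction appears at exactly
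$2n-8$ missing edges. Below that number, the common-neighbor condition
characterizes the graphs with two-eigenvalue realizations.

Second, we give degree and common-neighbor conditions that allow
quadratically many missing edges. They hold for all $n$ and are sharp up to
constant factors. Third, in the range treated in~\cite{Ng26}, we determine
within a factor of two the worst-case rank of a realizing projector.

\subsection{The main results and notation}
Graphs are finite and simple, and $H=\overline G$ throughout. We write
$N(v)$ and $N_H(v)$ for the neighborhoods of $v$ in $G$ and $H$. Adjacency
refers to $G$ unless stated otherwise. The set $\cS(G)$ consists of the
real symmetric matrices whose nonzero off-diagonal entries occur exactly on
the edges of $G$, and $q(G)$ is the least number of distinct eigenvalues of
a member of $\cS(G)$.

A \emph{projector} is a real symmetric idempotent matrix. A projector of
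rank $r$ can be written as $P=UU^\top$ with $U^\top U=I_r$. The rows of $U$
are its \emph{frame vectors}; they are unique up to a common orthogonal
transformation. If $G$ has an edge, then $q(G)=2$ if and only if $\cS(G)$
contains a projector $P$, or equivalently a matrix $A=2P-I$ with $A^2=I$.

\begin{definition}[Admissibility]
A graph is \emph{admissible} if no two nonadjacent vertices have exactly
one common neighbor.
\end{definition}

\begin{definition}[Transversality]
Let $\Pi$ be a set of unordered matrix positions, possibly including
diagonal ones. A projector $P$ is \emph{$\Pi$-transversal} if no nonzero
symmetric matrix supported on $\Pi$ commutes with $P$. For $P\in\cS(G)$,
being $E(H)$-transversal is the \emph{strong spectral property} (SSP)
of~\cite{SSP17}.
\end{definition}

\begin{theorem}[The second threshold]\label{thm:main}
Let $G$ have order $n\ge2\cdot10^9$, and suppose that
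\[
 |E(H)|\le2n-9 .
\]
Then $q(G)=2$ if and only if $G$ is admissible. For every $n\ge7$, there is
an admissible graph of order $n$ with $|E(H)|=2n-8$ and $q(G)>2$.
\end{theorem}

Every graph with $|E(H)|\le n-3$ is admissible, so for large $n$ this
contains the conjecture of Fallat and Mojallal. The lower bound on $n$
comes from crude counting, and we have not been able to remove it. The next
two results need no such bound.

\begin{theorem}[Quadratically many missing edges]\label{thm:dense}
Let $G$ have order $n\ge2$, and let $d$ be a positive integer. Suppose that
one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The minimum degree of $G$ is at least $n-d$, and $d\le n/10$.
\item $|E(H)|\le d^2$, and any two vertices have at least $11d$ common
neighbors.
\end{enumerate}
Then $\cS(G)$ contains an SSP projector of rank at most $5d$, and $q(G)=2$.
In particular, every graph with minimum degree at least $9n/10$ has
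$q(G)=2$.
\end{theorem}

\begin{theorem}[Rank]\label{thm:rank}
Suppose that $|E(H)|\le n-3$ and that $H$ has a cycle. Let $F$ be the union
of the components of $H$ that are not trees, and let $k=|E(F)|-|V(F)|$.
Then $\cS(G)$ contains an SSP projector of rank at most $3+\sqrt{8k+9}$.
For infinitely many $k$, some such graph admits no projector of rank less
than half of this bound.
\end{theorem}

Section~\ref{sec:attach} gives the perturbation lemma used to attach new
vertices. Sections~\ref{sec:bulk} and~\ref{sec:heavy} apply it to vertices
of small and large $H$-degree, and then allow one vertex with an arbitrary
neighborhood. Section~\ref{sec:two} treats two such vertices under the
exact edge bound. The theorems are proved in Section~\ref{sec:proof}, and
the extremal examples are in Section~\ref{sec:sharp}.

\section{Related work and positioning}\label{sec:related}
The closest result is Nguyen's theorem~\cite[Theorem~1.1]{Ng26}. It states
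that $q(G)=2$ if $n\ge3$ and $|E(H)|\le n-3$, and that if $H$ also has a
cycle, then $\cS(G)$ contains an SSP projector of rank at most $k+4$. We use
it only for some low-rank cases of Theorem~\ref{thm:rank}. Its proof
completes a frame using one vertex from each tree component of $H$. In our
range $H$ may be connected, so those vertices are not available.

Beyond $n-3$ edges, Barrett et al.~\cite{BF26} classified the bipartite
complements with $n-2$ edges. Other results require a special structure,
such as a join~\cite{LOS22,LOS25}, a bipartite complement~\cite{LOS19}, or
the complement of a path~\cite{LOS19,FL26}. We know of no earlier
characterization for arbitrary complements with more than $n-3$ edges, and
of no earlier sufficient condition of the form $\delta(G)\ge cn$ with $c<1$.

Several of our tools have precedents. The link between the SSP and the
implicit function theorem is due to Barrett et al.~\cite{SSP17}.
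Lemma~\ref{lem:attach} extends Nguyen's pendant-extension
lemma~\cite[Lemma~6.1]{Ng26} to vertices with several $H$-neighbors. Fei
and Luo~\cite{FL26} also absorb short vectors into a tight frame. Choosing
an orthogonal representation one generic vector at a time goes back to
Lov\'asz, Saks, and Schrijver~\cite{LSS89}. We also use Lov\'asz's
partition argument~\cite{Lov66}, vertex duplication~\cite{LOS19}, and the
familiar correspondence between stresses on a line and flows. The main new
steps are the doubling construction of Section~\ref{sec:bulk} and the
treatment of exceptional vertices in Sections~\ref{sec:heavy}
and~\ref{sec:two}.

\section{Transversality and attachment}\label{sec:attach}
\begin{lemma}[Submersion criterion]\label{lem:sub}
A projector $P=UU^\top$, with $U^\top U=I_r$, is $\Pi$-transversal if and
only if the map
\[
 \Phi(U)=\bigl(U^\top U,\ (UU^\top)|_\Pi\bigr)
\]
has surjective derivative at $U$. (The first component takes values in the
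symmetric matrices.) In that case $Q\mapsto Q|_\Pi$ is a submersion at $P$
on the manifold of projectors of rank $r$.
\end{lemma}
\begin{proof}
A linear combination of the components of $\Phi$ has the form
$\tr(XUU^\top)-\tr(YU^\top U)$, where $X,Y$ are symmetric and $X$ is
supported on $\Pi$. Its gradient is $2(XU-UY)$. The equation $XU=UY$ forces
$Y=U^\top XU$. It holds for this $Y$ exactly when $X$ preserves the range of
$P$, that is, when $XP=PX$. This proves the equivalence. The last assertion
follows by restricting $\Phi$ to the level set $U^\top U=I_r$.
\end{proof}

\begin{lemma}[Attachment]\label{lem:attach}
Let $V(G)=R\sqcup S$, and let $P\in\cS(G[R])$ be an SSP projector of rank
$r$ with frame vectors $v_j$, $j\in R$. Order $S$, and regard $R$ as
preceding $S$. Suppose that unit vectors $v_x\in\R^r$, $x\in S$, satisfy the
following conditions.
\begin{enumerate}[label=(\alph*)]
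\item For distinct $i,j\in V(G)$, we have $v_i\perp v_j$ if and only if
$ij\in E(H)$.
\item For each $x\in S$, the vectors of the $H$-neighbors preceding $x$ are
linearly independent.
\end{enumerate}
Then $\cS(G)$ contains a projector of rank $r$ that is transversal for
$E(H)\cup\{xx:x\in S\}$, and whose diagonal entries on $S$ all equal one
number $\tau\in(0,1)$. Every set of vertices that is linearly independent in
the family $(v_i)$ is also independent in its frame.
\end{lemma}
\begin{proof}
Let $U_0$ and $Z_0$ have rows $v_j$ ($j\in R$) and $v_x$ ($x\in S$). Let
$\Psi_t(U,Z)$ consist of the matrix $U^\top U+t^2Z^\top Z$, the inner
products of rows along all edges of $H$, and the squared lengths of the rows
of $Z$.

We claim that $\Psi_0$ has surjective derivative at $(U_0,Z_0)$. The matrix
component and the components for $H[R]$ depend only on $U$, and
Lemma~\ref{lem:sub} applies to them. Assign each remaining component to its
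later vertex $x\in S$. The derivative is then block triangular. The rows of
the diagonal block at $x$ are the vectors in (b), together with $2v_x$.
These are independent, since $v_x$ is nonzero and orthogonal to the others.

By the implicit function theorem, for small $t>0$ there are
$(U_t,Z_t)\to(U_0,Z_0)$ with $\Psi_t(U_t,Z_t)=\Psi_0(U_0,Z_0)$, at which the
derivative of $\Psi_t$ remains surjective. Stack $U_t$ above $tZ_t$. The
resulting matrix has orthonormal columns, and the squared lengths of its
rows in $S$ equal $\tau=t^2$. Nonzero inner products and linear independence
persist for small $t$. Finally, for $t>0$ the map $\Psi_t$ differs from the
corresponding $\Phi$ only by a rescaling of variables and components, so
Lemma~\ref{lem:sub} gives transversality.
\end{proof}

\begin{lemma}[Clique seeds]\label{lem:seed}
For $0<r<m$, the set $\cS(K_m)$ contains an SSP projector of rank $r$ in
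which any $r$ frame vectors are independent.
\end{lemma}
\begin{proof}
The projectors of rank $r$ form a connected analytic manifold. No entry and
no principal minor of order $r$ vanishes identically on it, so there is a
point at which all of them are nonzero. The SSP is vacuous for $K_m$.
\end{proof}

\section{Complements of small maximum degree}\label{sec:bulk}
Attachment preserves rank, and it works only if the rank is large compared
with the $H$-degrees. We increase the rank by passing from $P$ to $I-P$,
which changes neither the graph nor the SSP. The following notion records
what survives this passage.

\begin{definition}[Near-general position]
A projector of rank $r$ is \emph{$(p,p')$-general} if any at most $r-p$ of
its frame vectors are independent, and any $r+p'$ of them span $\R^r$.
\end{definition}

Increasing $p$ or $p'$ weakens the condition.

\begin{lemma}[Duality]\label{lem:dual}
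If $P$ is $(p,p')$-general, then $I-P$ is $(p',p)$-general.
\end{lemma}
\begin{proof}
Let $P$ have order $m$ and rank $r$. The linear relations among its frame
vectors are the vectors of $\ker P$. A set of frame vectors fails to span
exactly when some nonzero vector in the range of $P$ vanishes on it. Thus
the definition says that nonzero vectors in the kernel have more than $r-p$
nonzero entries, and nonzero vectors in the range have more than $m-r-p'$.
Passing to $I-P$ exchanges these statements.
\end{proof}

\begin{lemma}[Generic extension]\label{lem:batch}
Let $p\ge\Delta\ge1$, and let $P\in\cS(G[R])$ be a $(p,p')$-general SSP
projector of rank $r$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $r-p\ge\Delta+1$, and that $S=V(G)\setminus R$ can be
ordered so that each of its vertices has at most $\Delta$ preceding
$H$-neighbors, counting those in $R$. Then $\cS(G)$ contains an SSP
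projector of rank $r$.
\item If $H$ has maximum degree at most $\Delta$ and $r-p\ge2\Delta$, this
projector can be chosen $(p,p'+\Delta)$-general.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose the vectors $v_x$, $x\in S$, in order. Let $B_x$ be the set of
preceding $H$-neighbors of $x$, and let $L_x$ be the orthogonal complement
of their vectors. Take a unit vector $v_x\in L_x$ outside every proper
subspace of $L_x$ that is obtained by intersecting $L_x$ with a span of
earlier vectors, or with $v_j^\perp$ for an earlier $j$.

Since $\dim L_x\ge r-p$, no span of fewer than $r-p$ vectors contains $L_x$.
Hence any at most $r-p$ vectors remain independent. In particular, the
vectors of $B_x\cup\{j\}$ are independent for every earlier $j\notin B_x$.
So $L_x\not\subseteq v_j^\perp$, and $v_x\not\perp v_j$. Now apply
Lemma~\ref{lem:attach}.

(ii) Let $T$ be a set of vertices whose vectors are all orthogonal to some
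$\xi\ne0$. By Lemma~\ref{lem:attach}, it suffices to prove that
$|T|\le r-1+p'+\Delta$.

The size of $T\cap R$ exceeds its rank by at most $p'$. Otherwise, adding
independent frame vectors until the rank is $r-1$ would give a nonspanning
set of at least $r+p'$ frame vectors of $P$.

Call $x\in T\cap S$ \emph{blocked} if $v_x$ lies in the span of the earlier
vectors of $T$. By the choice of $v_x$, this span then contains $L_x$. Hence
$\xi\perp L_x$, so $\xi$ is a combination of the vectors of $B_x$. For two
blocked vertices $x,x'$, the vectors of $B_x\cup B_{x'}$ are independent,
because there are at most $2\Delta$ of them. The two expansions of $\xi$
therefore coincide. A vertex with a nonzero coefficient in this common
expansion is an $H$-neighbor of every blocked vertex. Thus at most $\Delta$
vertices are blocked. Since $T$ has rank at most $r-1$, the bound follows.
\end{proof}

\begin{proposition}[Doubling]\label{prop:bulk}
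Suppose that $G$ has order $n\ge10d$ and that $H$ has maximum degree less
than $d$. Then $\cS(G)$ contains an SSP projector of rank $4d$ in which any
$7d$ frame vectors span $\R^{4d}$.
\end{proposition}
\begin{proof}
Put $\Delta=d-1$. We first show, by induction on $d$, that for $n=10d$ there
is a $(2\Delta,2\Delta)$-general SSP projector of rank $6d$. For $d=1$ this
is Lemma~\ref{lem:seed}.

Let $d\ge2$, $d_1=\lfloor d/2\rfloor$, and $d_2=\lceil d/2\rceil$.
Following~\cite{Lov66}, take a partition $V_1\sqcup V_2$ of the vertices
that minimizes
\[
 d_2|E(H[V_1])|+d_1|E(H[V_2])|.
\]
A vertex of $V_i$ with at least $d_i$ $H$-neighbors in $V_i$ has fewer than
$d_{3-i}$ in the other part, and moving it would decrease this quantity. So
$H[V_i]$ has maximum degree less than $d_i$. For some $i$ we have
$|V_i|\ge10d_i$. Put $d'=d_i$, and note that
\[
 2d'-2\le\Delta\le2d',\qquad 6d'\le4d .
\]

By induction, some $10d'$ vertices carry a $(\Delta,\Delta)$-general SSP
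projector of rank $6d'$ and nullity $4d'$. Since $6d'-\Delta\ge2\Delta$,
Lemma~\ref{lem:batch}(ii) lets us attach $6d-4d'$ more vertices. There are
enough of them, as $6d+6d'\le10d$. The result is $(\Delta,2\Delta)$-general
and has nullity $6d$. Its complementary projector has rank $6d$ and is
$(2\Delta,\Delta)$-general. Attaching the remaining vertices to that
projector gives a $(2\Delta,2\Delta)$-general one, which completes the
induction.

Now let $n\ge10d$. If $d=1$, use Lemma~\ref{lem:seed}. Otherwise, apply the
result just proved to any $10d$ vertices, and pass to the complementary
projector, of rank $4d$. Since $4d-2\Delta\ge2\Delta$, we may attach all
other vertices. The final projector is $(2\Delta,3\Delta)$-general, and
$4d+3\Delta<7d$.
\end{proof}

\section{Large complement degrees and one exceptional vertex}\label{sec:heavy}
\begin{lemma}[Deleting large degrees]\label{lem:delete}
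If $|E(H)|\le d^2$, then deleting at most $d$ vertices from $H$ leaves
maximum degree less than $d$.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex of degree at least $d$. Each step removes at
least $d$ edges.
\end{proof}

\begin{lemma}[Restoring the deleted vertices]\label{lem:heavy}
Let $V(G)=R\sqcup S$ with $|R|\ge10d$ and $|S|=s$, and let $H[R]$ have
maximum degree less than $d$. Suppose that any two vertices of $S$, equal or
not, have at least $7d+s$ common neighbors in $R$. Then $\cS(G)$ contains a
projector of nullity $4d+s$ that is transversal for
$E(H)\cup\{xx:x\in S\}$ and has a constant diagonal $\tau\in(0,1)$ on $S$.
\end{lemma}
\begin{proof}
Take $P\in\cS(G[R])$ from Proposition~\ref{prop:bulk}. Write
$I-P=UU^\top$, where the columns of $U$ are an orthonormal basis of
$\ker P$, and let $v_j$ be the rows of $U$. We attach $S$ to $I-P$.

For $A\subseteq R$, let $K(A)$ be the space of vectors of $\ker P$ supported
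on $A$. Then $\dim K(A)\ge|A|-4d$. Put $N_x=N(x)\cap R$, and let
$\mathcal A$ consist of the sets $N_x$ and $N_x\setminus\{j\}$, for $x\in S$
and $j\in N_x$. Each $A\in\mathcal A$ has at least $7d$ elements, so no
nonzero vector in the range of $P$ vanishes on $A$. Equivalently, the
vectors $v_j$, $j\in R\setminus A$, are independent.

We choose unit vectors $y_x\in K(N_x)$ in order, and set $v_x=U^\top y_x$.
Thus $v_x^\top v_j=y_x(j)$ and $v_x^\top v_{x'}=y_x^\top y_{x'}$. We maintain
the following property:
\begin{equation}\label{eq:proj}
\begin{gathered}
 \text{for every $A\in\mathcal A$, the orthogonal projections}\\
 \text{of the chosen $y_x$ onto $K(A)$ are independent.}
\end{gathered}
\end{equation}
It implies that the chosen $v_x$, together with the $v_j$ for
$j\in R\setminus A$, are independent. Indeed, pairing a relation with
$U^\top y$, for all $y\in K(A)$, shows that the coefficients of the $v_x$
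vanish.

Consider the next vertex $x$. Let $L_x$ consist of the $y\in K(N_x)$ that
are orthogonal to $y_{x'}$ for each earlier $H$-neighbor $x'\in S$. Then
$U^\top L_x$ is the orthogonal complement of the vectors of all preceding
$H$-neighbors of $x$. Taking $A=N_x$ and $A=N_x\setminus\{j\}$ above shows
that those vectors are independent, and that their span contains the vector
of no preceding $G$-neighbor. So each unwanted orthogonality excludes only a
proper subspace of $L_x$.

For $A\in\mathcal A$, we have $\dim K(A\cap N_x)\ge s$. Hence some nonzero
$y\in K(A\cap N_x)$ is orthogonal to all earlier $y_{x'}$. This vector lies
in $L_x$, equals its own projection onto $K(A)$, and is orthogonal to the
earlier projections. So \eqref{eq:proj} also excludes only proper subspaces
of $L_x$. Choose $y_x$ outside all of these subspaces. When $S$ is
exhausted, apply Lemma~\ref{lem:attach}.
\end{proof}

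The control of diagonal entries in Lemma~\ref{lem:heavy} allows us to add
one more vertex, subject only to admissibility.

\begin{proposition}[One exceptional vertex]\label{prop:one}
Let $G$ be admissible of order at least two, with $|E(H)|\le d^2$. Suppose
that there is a vertex $u$ such that every set of one, two, or three
vertices other than $u$ has at least $18d$ common neighbors. Then $\cS(G)$
contains a projector.
\end{proposition}
\begin{proof}
If $u$ is isolated, apply Lemmas~\ref{lem:delete} and~\ref{lem:heavy} to
$G-u$, and add a zero row and column. Otherwise, put $W=N(u)$ and fix
$a\in W$. Let
\[
 V'=V(G)\setminus\{u,a\},\qquad W'=W\setminus\{a\},\qquad Y=N_H(a).
\]
We construct a matrix in $\cS(G-u)$ with a simple eigenvalue
$\tau\in(0,1)$, whose eigenvector has support $W$, and with all other
eigenvalues in $\{0,1\}$. We then border it.

\smallskip\noindent\emph{Step 1: a small subset of $W'$.}
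Choose $S_1\subseteq V'$ with $|S_1|\le d$ such that $H[V'\setminus S_1]$ has
maximum degree less than $d$. If $|W'\setminus S_1|\le d$, let $W_0=W'$.
Otherwise, let $W_0$ consist of $W'\cap S_1$, any $d+1$ vertices of
$W'\setminus S_1$, and $\min\{2,|N(j)\cap W'|\}$ neighbors in $W'$ of each
$j\in S_1\setminus W'$. In both cases $S=S_1\cup W_0$ has size $s\le4d+1$.

Each $j\in V'\setminus W_0$ either has at least two neighbors in $W_0$, or
lies outside $W$ and has all its $W'$-neighbors in $W_0$. By admissibility,
applied to $j$ and $u$, one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $j$ has at least two neighbors in $W_0$;
\item $j$ has exactly one neighbor in $W_0$, and $j\notin Y$;
\item $j\notin W$, and $j$ has no neighbor in $W$.
\end{enumerate}
Let $J\subseteq Y$ be the set of vertices of type (III).

\smallskip\noindent\emph{Step 2: a projector on $V'$.}
Obtain $G'$ from $G[V']$ by deleting every edge that joins a vertex of $W_0$
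to a vertex of $Y$. Put $R=V'\setminus S$. If $x,x'\in S$, then every common
neighbor of $x,x',a$ in $R$ is a common neighbor of $x,x'$ in $G'$. There
are at least $18d-s-1\ge7d+s$ of these, and likewise $|R|\ge10d$.
Lemma~\ref{lem:heavy} gives a projector $Q^0\in\cS(G')$ with diagonal $\tau$
on $S$ that is transversal for
\[
 \Pi=E(\overline{G'})\cup\{xx:x\in S\}.
\]
Row $j$ of $Q^0-\tau I$ vanishes on $W_0$ exactly when all positions $jw$,
$w\in W_0$, lie in $\Pi$. This is the case for every $j\in Y$. Choose
$\beta\in\R^{V'}$ with support $W_0$ such that
$((Q^0-\tau I)\beta)_j\ne0$ for every other row $j$.

There is $M\in\cS(G[V'])$ such that $(M\beta)_j=0$ exactly for $j\in Y$. To
see this, first choose the entries $M_{jw}$, $w\in W_0$, separately for each
$j\notin W_0$, using (I)--(III). Then choose the other off-diagonal entries,
and finally adjust the diagonal on $W_0$. By Lemma~\ref{lem:sub}, for small
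$\mu>0$ there is a projector $Q^1$ near $Q^0$ such that $Q^1-\tau I$ agrees
with $\mu M$ on $\Pi$. It satisfies
\begin{equation}\label{eq:Q1}
 Q^1\in\cS(G[V']),\qquad ((Q^1-\tau I)\beta)_j=0\iff j\in Y,
\end{equation}
and it is still $\Pi$-transversal.

\smallskip\noindent\emph{Step 3: the vertex $a$.}
Let $\gamma$ be the indicator vector of $W'\setminus W_0$, and put
$b=e_a+\eta\beta+\eta^2\gamma$. For $\eta\ne0$ its support is $W$. Take
orthogonal matrices $O_\eta$ on $\R^{\{a\}\cup V'}$, smooth in $\eta$ near
$0$, with $O_0=I$ and $O_\eta e_a=b/\|b\|$. For projectors $Q$ near $Q^1$,
define
\[
 C=C(\eta,Q)=O_\eta\,(\tau\oplus Q)\,O_\eta^\top .
\]
For $j\in V'$, the function $C_{aj}/\eta$ extends smoothly to $\eta=0$.
Differentiating $Cb=\tau b$ shows that its value there is
$-((Q-\tau I)\beta)_j$. Consider the equations
\[
 C_{ij}=0\quad(ij\in E(H[V'])),\qquad
 C_{aj}/\eta=0\quad(j\in Y\setminus J).
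\]
At $\eta=0$ they are affine equations in $Q|_\Pi$, and $Q^1$ satisfies them.
Their linear parts are independent. Indeed, without changing any entry on
$H[V']$, we can prescribe the values $(Q\beta)_j$, $j\notin J$: use an edge
from $j$ to $W_0$ if $j\notin W_0$, and then use the diagonal on $W_0$. By
Lemma~\ref{lem:sub} and the implicit function theorem, the equations have a
solution $Q\to Q^1$ as $\eta\to0$.

For $j\in J$, row $j$ of $Cb=\tau b$ now reads $C_{ja}=0$. All entries on
edges are nonzero for small $\eta\ne0$, by \eqref{eq:Q1}. Hence
$C\in\cS(G-u)$.

\smallskip\noindent\emph{Step 4: the vertex $u$.}
Put $\hat b=b/\|b\|$ and $\sigma=\sqrt{\tau(1-\tau)}$. The matrix
\[
 \begin{bmatrix}1-\tau&\sigma\hat b^\top\\ \sigma\hat b&C\end{bmatrix}
\]
belongs to $\cS(G)$. It acts as a rank-one projector on the span of $e_u$
and $\hat b$, and is orthogonally equivalent to $Q$ on the orthogonal
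complement. It is therefore a projector.
\end{proof}

\section{Two exceptional vertices}\label{sec:two}
\begin{lemma}[Exact completion]\label{lem:complete}
Let $V(G)=L\sqcup T\sqcup\Omega$, where $|\Omega|>|T|\ge1$ and $N_H(f)=L$
for all $f\in\Omega$. Let $A_L\in\cS(G[L])$ and $M\in\cS(G[T])$, and let
$B\in\R^{L\times T}$ be nonzero exactly on the edges between $L$ and $T$.
Suppose that
\begin{equation}\label{eq:local}
 A_L^2+BB^\top=I,\qquad A_LB+BM=0,\qquad \|M\|<1,
\end{equation}
and that the row space of $B$ contains no standard basis vector. Then some
$A\in\cS(G)$ satisfies $A^2=I$.
\end{lemma}
\begin{proof}
By \eqref{eq:local}, $M$ preserves the row space of $B$, and
$M^2+B^\top B$ is the identity on that space. Let the columns of $Y$ be an
orthonormal basis of $\ker B$ with $MY=Y\Lambda$ and $\Lambda$ diagonal. By
hypothesis, no row of $Y$ is zero. For $O\in SO(|\Omega|)$, put
\[
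 C=\begin{bmatrix}Y(I-\Lambda^2)^{1/2}&0\end{bmatrix}O^\top,\qquad
 E=O(-\Lambda\oplus I)O^\top,\qquad
 A=\begin{bmatrix}A_L&B&0\\B^\top&M&C\\0&C^\top&E\end{bmatrix}.
\]
Block multiplication gives $A^2=I$. The matrix $-\Lambda\oplus I$ is not
scalar, so no off-diagonal entry of $E$ vanishes identically in $O$. The
same holds for the entries of $C$. A generic $O$ gives $A\in\cS(G)$.
\end{proof}

The \emph{sides} of a bridge are the two components created by deleting it.

\begin{lemma}[Nowhere-zero flows]\label{lem:flow}
Let $\theta$ be a real function on the vertices of a graph $\Gamma$. Suppose
that its sum is zero on every component and nonzero on each side of every
bridge. Then there are nonzero numbers $f_{jk}=-f_{kj}$, $jk\in E(\Gamma)$,
with $\sum_kf_{jk}=\theta_j$ for all $j$.
\end{lemma}
\begin{proof}
The solutions, allowing zero values, form a nonempty affine space. The value
on a bridge is the sum of $\theta$ on one side. The value on any other edge
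can be changed by adding a circulation around a cycle. So no coordinate
vanishes identically, and a generic solution works.
\end{proof}

We also use Plesn\'ik's theorem~\cite{Ple75}: a graph of diameter at most
two has edge-connectivity equal to its minimum degree.

\begin{proposition}[Two exceptional vertices]\label{prop:two}
Let $G$ be an admissible graph of order $n$ with $|E(H)|\le2n-9$. Suppose
that $V(G)=\{u_1,u_2\}\sqcup T\sqcup\Omega$, where $|\Omega|>|T|$ and
$N_H(f)=\{u_1,u_2\}$ for all $f\in\Omega$. Then $\cS(G)$ contains a
projector.
\end{proposition}
\begin{proof}
We construct the data of Lemma~\ref{lem:complete} for $L=\{u_1,u_2\}$. Put
\[
 W_i=N(u_i)\cap T,\quad W=W_1\cup W_2,\quad Z=W_1\cap W_2,\quad
 X_i=W_i\setminus Z,\quad z=|Z|.
\]
Let $\varepsilon=1$ if $u_1u_2\in E(G)$, and $\varepsilon=0$ otherwise.
Exactly $2n-3-\varepsilon-|W|-z$ edges of $H$ meet $L$, so
\begin{equation}\label{eq:budget}
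 |E(H[T])|\le|W|+z-6+\varepsilon .
\end{equation}
Admissibility gives
\begin{equation}\label{eq:notone}
 |N(j)\cap W_i|\ne1\qquad
 \bigl(j\in(T\setminus W)\cup\Omega,\ i=1,2\bigr).
\end{equation}
In particular $|W_i|\ne1$. Admissibility also shows that $z=1$ forces
$\varepsilon=1$.

\smallskip\noindent\emph{Step 1: degenerate cases.}
Suppose that $W_1=\emptyset$; the case $W_2=\emptyset$ is symmetric. Then
$W_2\ne\emptyset$ by \eqref{eq:budget}. Also $\varepsilon=0$, since
otherwise $u_2$ would be the only common neighbor of $u_1$ and a vertex of
$W_2$. In this case put $\kappa=(0,1)^\top$. If instead $\varepsilon=1$ and
$W=Z$, put $\kappa=(1,1)^\top/\sqrt2$.

In both cases, let $b\in\R^T$ be a unit vector that is constant on $W=W_2$
and zero elsewhere. By \eqref{eq:notone}, some $M\in\cS(G[T])$ satisfies
$Mb=0$; the diagonal takes care of the rows in $W$. Scale $M$ so that
$\|M\|<1$, and take $A_L=I-\kappa\kappa^\top$ and $B=\kappa b^\top$. Since
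$|W|\ge2$, Lemma~\ref{lem:complete} applies. From now on, we may assume that
\begin{equation}\label{eq:nondeg}
 |W_1|,|W_2|\ge2,\qquad |W|\ge z+\varepsilon .
\end{equation}

\smallskip\noindent\emph{Step 2: the columns of $B$.}
Call $j\in T\setminus W$ \emph{special} if $N(j)\cap W$ consists of exactly
two vertices, both in $Z$. If there is a special vertex, fix one, say $j_0$,
with $N(j_0)\cap W=\{a,a'\}$. It meets at least $|W|-2$ edges of $H[T]$, so
\begin{equation}\label{eq:special}
 |E(H[T\setminus\{j_0\}])|\le z-4+\varepsilon .
\end{equation}
In particular, $z\ge3$ in this case.

Let $B$ have columns $p_j=(x_j,y_j)^\top$, where $x_j\ne0$ exactly on $W_1$
and $y_j\ne0$ exactly on $W_2$. If $z\ge2$, prescribe the products $x_jy_j$
on $Z$ to be $1,\dots,1,1-z$, assigning the value $1$ to $a$ and $a'$ if
$j_0$ exists. If $z=1$, prescribe the product $1$. Choose the free
parameters $x_j$ ($j\in W_1$) and $y_j$ ($j\in X_2$) generically, except
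that $p_a=p_{a'}$ if $j_0$ exists. Finally, scale both rows of $B$ to unit
length. The following properties hold.
\begin{enumerate}[label=(P\arabic*)]
\item For distinct $j,k\in W$, the vectors $p_j,p_k$ are parallel exactly
when $j,k$ lie in the same $X_i$ or $\{j,k\}=\{a,a'\}$.
\item If $z\ne1$, then $BB^\top=I$. If $C\subseteq W$ contains some but not
all of $Z$, then $\sum_{j\in C}x_jy_j\ne0$.
\item If no vertex is special, then $\sum_{j\in C}(x_j^2-y_j^2)\ne0$ for
every nonempty proper subset $C$ of $W$.
\end{enumerate}
Only (P3) needs an argument. Put $C'=W\setminus C$. Before scaling, (P3)
says that
\[
 \sum_{C}x_j^2\sum_{C'}y_j^2\ne\sum_{C'}x_j^2\sum_{C}y_j^2 .
\]
After exchanging $C$ and $C'$ if necessary, there are $j\in C\cap W_1$ and
$k\in C'\cap W_2$. As $x_j,y_k\to\infty$, the left side tends to infinity
while the right side stays bounded. So the inequality holds generically.

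\smallskip\noindent\emph{Step 3: vertices outside $W$.}
We claim that, for each $j\in(T\setminus W)\cup\Omega$, none of the vectors
$p_k$, $k\in N(j)\cap W$, lies outside the span of the others. It follows
that these vectors satisfy a linear relation with no zero coefficient.
Taking $j\in\Omega$, it also follows that the row space of $B$ contains no
standard basis vector.

If one of the vectors lies outside the span of the others, then the others
are pairwise parallel. Suppose first that no vertex is special. By (P1), the
others are indexed by a subset of $X_1$, a subset of $X_2$, or one vertex of
$Z$. By \eqref{eq:notone}, the only possibility is that $N(j)\cap W$
consists of two vertices of $Z$. Since $j$ is not special, $j\in\Omega$.
Then $|W|=z=2$, contrary to \eqref{eq:budget}.

Now suppose that $j_0$ exists. The claim holds for $j_0$ because
$p_a=p_{a'}$. By \eqref{eq:nondeg} and \eqref{eq:special}, any other $j$ has
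at least four neighbors in $W$, of which at least three lie in $Z$. These
give three distinct directions in $\R^2$, which proves the claim.

\smallskip\noindent\emph{Step 4: a flow on $W$.}
Let $\cK$ be the complete multipartite graph on $W$ that joins vertices with
nonparallel vectors. Let $\Gamma$ be the spanning subgraph of $\cK$ formed
by the edges that also belong to $G$. For a symmetric $2\times2$ matrix $D$,
put
\[
 \theta_j=\det(p_j,Dp_j)=D_{12}(x_j^2-y_j^2)+(D_{22}-D_{11})x_jy_j .
\]
We find a $D$ of trace zero, diagonal exactly when $\varepsilon=0$, for
which Lemma~\ref{lem:flow} applies to $\Gamma$ and $\theta$. Except in
Case~B below, we take
\begin{equation}\label{eq:D}
 D=\diag(1,-1)\quad(\varepsilon=0),\qquad
 D=\begin{bmatrix}0&1\\1&0\end{bmatrix}\quad(\varepsilon=1).
\end{equation}
With this choice $\sum_W\theta_j=0$. If $z\ne1$, the sum vanishes for every
$D$, by (P2).

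\smallskip\noindent\emph{Case A: there is a special vertex.}
The graph $\cK$ has diameter at most two and minimum degree at least
$\min\{z,|W|-2\}\ge z-2+\varepsilon$. By \eqref{eq:special} and Plesn\'ik's
theorem, $\Gamma$ is $2$-edge-connected, and Lemma~\ref{lem:flow} applies.
In the remaining cases no vertex is special.

\smallskip\noindent\emph{Case B: $Z$ meets more than one component of
$\Gamma$.}
Partition $W$ into sets $C,C'$ with no edge of $\Gamma$ between them, such
that $1\le z_1=|C\cap Z|\le z_2=|C'\cap Z|$. Every pair across the partition
with an end in $Z$ is an edge of $H$. The number of these pairs is
\[
 z_1z_2+z_1(|C'|-z_2)+z_2(|C|-z_1).
\]
If $z_1\ge2$, this is at least $2|W|-4$, contrary to \eqref{eq:budget}. So
$z_1=1$, and the number equals $|W|-1+(z-2)(|C|-1)$. Now \eqref{eq:budget}
forces $z\ge4$ and $C=\{c\}$ for some $c\in Z$, and it leaves at most $z-4$
edges in $H[W\setminus\{c\}]$. The graph $\cK-c$ has diameter at most two
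and minimum degree at least $z-2$. Hence $\Gamma$ consists of the isolated
vertex $c$ and a $2$-edge-connected graph. Take $D=0$ if $\varepsilon=0$,
and $D=p_cp_c^\top-\frac12\|p_c\|^2I$ if $\varepsilon=1$. Then $\theta_c=0$,
and Lemma~\ref{lem:flow} applies.

\smallskip
The last two cases use a common estimate. Let $C\subseteq X_1\cup X_2$ have
$c_i=|C\cap X_i|\ge1$ for $i=1,2$. If $z=0$, assume also that $W\setminus C$
meets both $X_1$ and $X_2$. The number of edges of $\cK$ leaving $C$ is
\[
 c_1(|X_2|-c_2)+c_2(|X_1|-c_1)+(c_1+c_2)z\ \ge\ |W|+z-2 .
\]
For $z\ge1$, the inequality follows from $c_i\ge1$. For $z=0$, apply
$st\ge s+t-1$, valid for $s,t\ge1$, to both products. By \eqref{eq:budget},
\begin{equation}\label{eq:cut}
 \text{at least three edges of $\Gamma$ leave $C$.}
\end{equation}
Also, a vertex $j\in X_i$ has exactly $\deg_\Gamma(j)+\varepsilon$ common
neighbors with its nonneighbor $u_{3-i}$. Therefore
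\begin{equation}\label{eq:deg}
 \deg_\Gamma(j)+\varepsilon\ne1\qquad(j\in X_1\cup X_2).
\end{equation}

\smallskip\noindent\emph{Case C: $\varepsilon=0$, and $Z$ meets at most one
component.}
Here $\theta_j=-2x_jy_j$ is supported on $Z$, so it sums to zero on every
component. Suppose that a side of some bridge misses $Z$. It cannot lie in a
single $X_i$, for it would then be one vertex of degree one, contrary to
\eqref{eq:deg}. So it meets both $X_1$ and $X_2$. If $z=0$, the same holds
for the other side. This contradicts \eqref{eq:cut}. Thus both sides of
every bridge meet $Z$, and (P2) completes the hypothesis of
Lemma~\ref{lem:flow}.

\smallskip\noindent\emph{Case D: $\varepsilon=1$, and $Z$ meets at most one
component.}
By \eqref{eq:deg}, every component that misses $Z$ meets both $X_1$ and
$X_2$. Hence \eqref{eq:cut} shows that $\Gamma$ is connected. Here
$\theta_j=x_j^2-y_j^2$, so (P3) completes the hypothesis of
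Lemma~\ref{lem:flow}.

\smallskip\noindent\emph{Step 5: the matrix on $T$.}
Let $f$ be the resulting flow. Define a symmetric matrix $M^0$ as follows.
On edges of $\Gamma$, put $M^0_{jk}=f_{jk}/\det(p_j,p_k)$. On edges between
$T\setminus W$ and $W$, use the coefficients from Step~3. On the other edges
of $G[T]$, put $1$, and on nonedges put $0$. For $j\in W$, the flow equation
says that $Dp_j-\sum_{k\ne j}M^0_{jk}p_k$ is a multiple of $p_j$. Let
$M^0_{jj}$ be that multiple. The other diagonal entries are zero. Then
\[
 M^0\in\cS(G[T]),\qquad BM^0=DB .
\]
If $z\ne1$, then $BB^\top=I$, and $D^2$ is scalar because $\tr D=0$. For
small $\delta>0$, the matrices $A_L=-\delta D$, $M=\delta M^0$, and a
suitable scalar multiple of $B$ satisfy \eqref{eq:local}.
Lemma~\ref{lem:complete} finishes the proof in this case.

\smallskip\noindent\emph{Step 6: the case $z=1$.}
Now $\varepsilon=1$, the matrix $D$ is given by \eqref{eq:D}, and
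$BB^\top=I+\rho_0D$ with $\rho_0\ne0$. By \eqref{eq:nondeg}, both $X_i$ are
nonempty. So $|X_1||X_2|\ge|W|-2$, and \eqref{eq:budget} gives adjacent
vertices $a_1\in X_1$ and $a_2\in X_2$.

Stretch $p_{a_1}$ and $p_{a_2}$ so that both squared lengths increase by
$s>0$, and increase $f_{a_1a_2}$ by $s$. The flow equations still hold.
Divide every off-diagonal entry of $M^0$ in row or column $a_i$, except the
entry for $a_1a_2$, by the factor by which $p_{a_i}$ was stretched. Redefine
the entries in positions $a_1a_2$, $a_1a_1$, and $a_2a_2$ as in Step~5. Then
$BM^0=DB$ again.

As $s\to\infty$, we have $M^0_{a_1a_2}\to\pm1$. The two new diagonal entries
stay bounded, since each is a quantity of size $O(\sqrt s)$ divided by
$\|p_{a_i}\|\ge\sqrt s$. Thus $M^0\in\cS(G[T])$ for large $s$, and $\|M^0\|$
stays bounded. On the other hand, $BB^\top$ is a positive multiple of
$I+\rho D$, where $\rho=\rho_0/(1+s)\to0$. Let $\delta\ne0$ be the small
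root of $\delta=-\rho(\frac34-\delta^2)$. Scale $B$ so that
$BB^\top=(\frac34-\delta^2)I-\delta D$, and put
\[
 A_L=-\tfrac12I-\delta D,\qquad M=\tfrac12I+\delta M^0 .
\]
For large $s$ these satisfy \eqref{eq:local}. Stretching columns does not
affect the conclusion of Step~3, so Lemma~\ref{lem:complete} applies.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity of admissibility was shown in the introduction, and the
example with $2n-8$ edges is Proposition~\ref{prop:sharp} below. Let $G$ be
admissible. Since $G$ has an edge, it suffices to find a projector in
$\cS(G)$.

Put $d=\lceil\sqrt{2n}\rceil$ and $t=18d$. Let $\mathcal C$ be the family of
sets of one, two, or three vertices that have fewer than $t$ common
neighbors.

\smallskip\noindent\emph{Case 1: some vertex lies in every member of
$\mathcal C$.}
This includes the case $\mathcal C=\emptyset$. Since $|E(H)|\le d^2$,
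Proposition~\ref{prop:one} applies.

\smallskip\noindent\emph{Case 2: no vertex lies in every member of
$\mathcal C$.}
Take $C_0\in\mathcal C$. For each $x\in C_0$, take $C_x\in\mathcal C$ with
$x\notin C_x$. Let $L$ be the union of these at most four sets, so that
$|L|\le12$. Let $U$ consist of the vertices outside $L$ that are not common
neighbors of any one of the chosen sets. Then $n-|U|\le12+4t$. Each vertex
of $U$ has an $H$-neighbor $x\in C_0$ and a second $H$-neighbor in $C_x$.
Mark these two edges. At most $2n-2|U|\le24+8t$ edges of $H$ are unmarked.

Call a vertex of $U$ \emph{plain} if it meets no unmarked edge. Its
$H$-neighborhood is then a two-element subset of $L$. At most
\[
 (12+4t)+2(24+8t)=60+20t
\]
vertices of $G$ are not plain. The plain vertices fall into at most $66$
classes according to their $H$-neighborhoods. Vertices in one class have the
same closed neighborhood in $G$. Let $\Omega$ be a largest class, with
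$H$-neighborhood $\{u_1,u_2\}$.

From every other class with more than two vertices, delete all but two. Call
the resulting graph $G_0$, and let $n_0$ be its order. Each deletion removes
one vertex and two edges of $H$, so $|E(\overline{G_0})|\le2n_0-9$. Moreover,
$G_0$ is admissible. Indeed, if a deleted vertex is a common neighbor of two
nonadjacent vertices, then so are both retained members of its class.

Put $T=V(G_0)\setminus(\Omega\cup\{u_1,u_2\})$. Then
\[
 |T|\le20t+190,\qquad |\Omega|\ge\frac{n-60-20t}{66}.
\]
So $|\Omega|>|T|$ whenever $n>1340t+12600$. This holds for
$n\ge2\cdot10^9$, because
\[
 1340t+12600\le24120\sqrt{2n}+36720<n .
\]
Proposition~\ref{prop:two} gives a projector in $\cS(G_0)$.

It remains to restore the deleted vertices, one at a time. Take a retained
member of the same class. Its frame vector $v$ is nonzero, since that vertex
is not isolated. Replacing $v$ by two copies of $v/\sqrt2$ keeps the columns
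of the frame matrix orthonormal and gives the required pattern. After all
vertices are restored, we have a projector in $\cS(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Under (i), apply Proposition~\ref{prop:bulk}. Under (ii), take $S$ from
Lemma~\ref{lem:delete}, and put $R=V(G)\setminus S$. Then $|R|\ge10d$, and
any two vertices have at least $10d\ge7d+|S|$ common neighbors in $R$.
Lemma~\ref{lem:heavy} gives an SSP projector $Q\in\cS(G)$ of nullity at most
$5d$, and we take $I-Q$. In both cases $G$ has an edge, so $q(G)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\Delta\ge2$ be the largest minimum degree of a subgraph of $F$, attained
by $F'$. In each component of $F$ that meets $F'$, the missing vertices can
be added one at a time, each with a new edge. Every other component has at
least as many edges as vertices. Hence
\[
 k\ge|E(F')|-|V(F')|\ge\tfrac12(\Delta+1)(\Delta-2),
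\]
which gives $2\Delta+2\le3+\sqrt{8k+9}$. If $k+3\le2\Delta+1$, then Nguyen's
theorem already supplies an SSP projector of rank at most
$k+4\le2\Delta+2$.

Otherwise, as in~\cite{Ng26}, note that $H$ has exactly $n+k-|E(H)|$ tree
components. This is at least $k+3\ge2\Delta+2$. Choose a root in each. The
roots form a clique of $G$, and Lemma~\ref{lem:seed} gives a $(0,0)$-general
projector of rank $2\Delta+1$ on them. Order $V(F)$ so that each vertex has
at most $\Delta$ preceding $H$-neighbors. Then list the other tree vertices,
with parents before children. Lemma~\ref{lem:batch}(i), with $p=\Delta$,
gives an SSP projector of rank $2\Delta+1$ in $\cS(G)$.

For the lower bound, let $m\ge3$, $k=\binom m2-m$, and
$H=K_m\sqcup(k+3)K_1$. Then $|E(H)|=n-3$. In any projector in $\cS(G)$, the
vertices of $K_m$ have nonzero, pairwise orthogonal frame vectors. So the
rank is at least $m=\frac12(3+\sqrt{8k+9})$.
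\end{proof}

\section{Sharpness}\label{sec:sharp}
\begin{proposition}\label{prop:sharp}
For every $n\ge7$, there is an admissible graph $G$ of order $n$ with
$|E(H)|=2n-8$ and $q(G)>2$.
\end{proposition}
\begin{proof}
Take distinct vertices $u_1,u_2,a,b,c,y$. Let $N(u_1)=\{u_2,a,b,c\}$ and
$N(u_2)=\{u_1,a,b\}$. Join all pairs among the remaining $n-2$ vertices
except $cy$. Then $|E(H)|=(n-5)+(n-4)+1=2n-8$. The vertices $a$ and $b$ are
adjacent to all others, so $G$ is admissible.

Suppose that $A\in\cS(G)$ and $A^2=I$. Write $r_v=(A_{va},A_{vb})$, which is
nonzero for $v\notin\{a,b\}$. The equations $(A^2)_{u_iy}=0$ say that
$r_{u_1}$ and $r_{u_2}$ are both orthogonal to $r_y$. They are therefore
parallel. Let $f$ be a seventh vertex. From $(A^2)_{u_2f}=0$ we get
$r_f\perp r_{u_2}$, and hence $r_f\perp r_{u_1}$. But then
$(A^2)_{u_1f}=A_{u_1c}A_{cf}\ne0$, a contradiction.
\end{proof}

The next examples come from a bridge in the flow problem of
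Section~\ref{sec:two}.

\begin{proposition}\label{prop:bridge}
There is a graph of order $n$ with $q(G)>2$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $n\ge7$, and the minimum degree is $3\lfloor(n-2)/5\rfloor$.
\item $\lambda\ge2$, $n\ge4\lambda+5$, any two vertices have at least
$\lambda$ common neighbors, and $|E(H)|=2n+2\lambda^2-6$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V(G)=\{u_1,u_2\}\sqcup C_1\sqcup C_2\sqcup Z\sqcup R$, with
$N(u_i)=C_i\cup Z$. Between $C_1\cup C_2$ and $Z$ put a single edge $xy$,
where $x\in C_2$ and $y\in Z$. Join all other pairs that avoid $u_1$ and
$u_2$. For every $A\in\cS(G)$,
\[
 \sum_{w\in C_2}A_{u_2w}(A^2)_{u_1w}-\sum_{w\in C_1}A_{u_1w}(A^2)_{u_2w}
 =A_{u_1y}A_{yx}A_{xu_2}\ne0,
\]
because each edge between $C_1$ and $C_2$ contributes equally to the two
sums. Thus $A^2\ne I$, and $q(G)>2$.

For (i), take $|C_1|=|C_2|=m=\lfloor(n-2)/5\rfloor$ and $|Z|=2m$. Then
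$|R|\ge m$, the vertices $u_i$ have degree $3m$, and no degree is smaller.

For (ii), take $|C_1|=|C_2|=|Z|=m=\lambda+1$, so that $|R|\ge\lambda$. Any
two vertices have at least $\lambda$ common neighbors within one of the four
sets. Also $|E(H)|=2(n-2-2m)+1+(2m^2-1)=2n+2\lambda^2-6$.
\end{proof}

Let $\mu(n,\lambda)$ be the least number of missing edges in a graph of
order $n$ with $q(G)>2$ in which any two vertices have at least $\lambda$
common neighbors. For $\lambda\ge2$ and
$n\ge\max\{2\cdot10^9,4\lambda+5\}$, Theorems~\ref{thm:main}
and~\ref{thm:dense} and Proposition~\ref{prop:bridge} give
\[
 \max\bigl\{2n-8,\ \lfloor\lambda/11\rfloor^2+1\bigr\}
 \le\mu(n,\lambda)\le2n+2\lambda^2-6 .
\]
So $\mu(n,\lambda)$ has order $n+\lambda^2$. In particular, no fixed lower
bound on the number of common neighbors improves the coefficient $2$ in
Theorem~\ref{thm:main}.

\section{Conclusion and open questions}\label{sec:conclusion}
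For large graphs, a unique common neighbor is the only obstruction to a
two-eigenvalue realization up to $2n-9$ missing edges, and a new obstruction
appears at $2n-8$. When all pairs of vertices have many common neighbors,
quadratically many edges may be missing.

Two questions remain. First, does Theorem~\ref{thm:main} hold for every $n$?
Our proof uses the size of $n$ only in Case~2 of Section~\ref{sec:proof},
but it does not settle the smaller orders. Second, what is the least
constant $c$ such that minimum degree $(c+o(1))n$ forces $q(G)=2$?
Theorem~\ref{thm:dense} and Proposition~\ref{prop:bridge} show that
$3/5\le c\le9/10$.

\begin{thebibliography}{99}
\bibitem{AAC13}
B.~Ahmadi, F.~Alinaghipour, M.~S. Cavers, S.~Fallat, K.~Meagher, and
S.~Nasserasr. Minimum number of distinct eigenvalues of graphs.
\emph{Electron. J. Linear Algebra} 26 (2013), 673--691.

\bibitem{BF26}
W.~Barrett, S.~Fallat, V.~Furst, S.~Nasserasr, B.~Rooney, and M.~Tait.
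Graphs with bipartite complement that admit two distinct eigenvalues.
\emph{Electron. J. Linear Algebra} 42 (2026), 146--161.

\bibitem{SSP17}
W.~Barrett, S.~Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, and B.~L. Shader.
Generalizations of the strong Arnold property and the minimum number of
distinct eigenvalues of a graph. \emph{Electron. J. Combin.} 24(2) (2017),
P2.40.

\bibitem{FM23}
S.~Fallat and S.~A. Mojallal. Spectral applications of vertex-clique
incidence matrices associated with a graph. \emph{Mathematics} 11 (2023),
3595.

\bibitem{FL26}
J.~Fei and J.~Luo. Rank-three projections and minimal multiplicity
bipartitions of path complements. arXiv:2608.27227, 2026.

\bibitem{LOS19}
R.~H. Levene, P.~Oblak, and H.~\v{S}migoc. A Nordhaus--Gaddum conjecture for
the minimum number of distinct eigenvalues of a graph.
\emph{Linear Algebra Appl.} 564 (2019), 236--263.

\bibitem{LOS22}
R.~H. Levene, P.~Oblak, and H.~\v{S}migoc. Orthogonal symmetric matrices and
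joins of graphs. \emph{Linear Algebra Appl.} 652 (2022), 213--238.

\bibitem{LOS25}
R.~H. Levene, P.~Oblak, and H.~\v{S}migoc. Orthogonalisability of joins of
graphs. \emph{Linear Algebra Appl.} 723 (2025), 162--181.

\bibitem{Lov66}
L.~Lov\'asz. On decomposition of graphs.
\emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{LSS89}
L.~Lov\'asz, M.~Saks, and A.~Schrijver. Orthogonal representations and
connectivity of graphs. \emph{Linear Algebra Appl.} 114/115 (1989),
439--454.

\bibitem{Ng26}
B.~T. Nguyen. The sparse-complement conjecture for two distinct eigenvalues.
arXiv preprint, November 2026.

\bibitem{Ple75}
J.~Plesn\'ik. Critical graphs of given diameter.
\emph{Acta Fac. Rerum Natur. Univ. Comenian. Math.} 30 (1975), 71--93.
\end{thebibliography}
\end{document}
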